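\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[Formation of a single shock layer]{On the formation of a single shock layer\\ for the KdV-Burgers equation\\ with arbitrary dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum of shock waves of the KdV-Burgers equation is expected to merge into one shock wave. For large data this is known while the dispersion parameter $\nu$ does not exceed $3.9$. We prove that for every $\nu$, every $L^2$ perturbation of a decreasing step forms a single exponentially localized shock layer. The layer has the Rankine--Hugoniot velocity and, for large $\nu$, a width $O(\nu^{6/5})$ independent of the data. Its shape approaches a compact finite-dimensional set. This set consists of the travelling wave alone for an open set of parameters that reaches past the last value at which $L^2$ contraction holds.
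\vspace{1mm}

\noindent\textbf{Keywords:} KdV-Burgers equation, nonlinear superposition, oscillatory shock wave, attractor.
\end{abstract}

\maketitle

\section{Introduction}

The KdV-Burgers equation (KdV-B)
\begin{equation}\label{kdvb}
u_t=\varepsilon^2u_{xx}-2uu_x+\lambda u_{xxx}
\end{equation}
is the simplest model of a shock in a medium with both dissipation and dispersion. We consider it on the whole line, with limit levels $H$ at $-\infty$ and $h<H$ at $+\infty$. The reflection $u(x)\mapsto-u(-x)$ lets us take $\lambda>0$, and the only essential parameter is
\[
\nu=\lambda(H-h)/\varepsilon^4 .
\]

Samokhin \cite{Sam} observed numerically that a sum of two explicit monotone shock waves turns into one oscillatory wave, and predicted the same for $n$ summands, where $\nu=6n/25$. Stability under small perturbations was proved for monotone waves in \cite{Pego} and for slightly oscillatory ones in \cite{NS}. Barker, Bronski, Hur and Yang \cite{BBHY} treated large perturbations for $\nu\le1/4$ and, with computer assistance, for $0.2533\le\nu\le3.9$. Analytic proofs for $1/4<\nu<5/2$ are given in \cite{CEKS,CES}, and algebraic rates in \cite{SS,CES}. These large-data results all rest on $L^2$ contraction, that is, on the decrease of the distance to a suitably shifted wave. Computations in \cite{BBHY} indicate that contraction fails beyond $\nu\approx4.096$.

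Here we prove that a single shock layer forms for \emph{every} $\nu$ (Theorem~\ref{T1}). We also prove convergence to the travelling wave on a set of parameters strictly larger than the set where contraction holds (Theorem~\ref{T2}). We do not identify the layer with the travelling wave for all $\nu$; see Section~6.

\section{Invariant solutions}

Put $V=H+h$ and
\[
u=\frac V2+\frac{H-h}2\,\tilde u\Bigl(\frac{(H-h)(x-Vt)}{\varepsilon^2},\ \frac{(H-h)^2t}{\varepsilon^2}\Bigr).
\]
Dropping the tilde, we obtain
\begin{equation}\label{eq}
u_t+uu_x=u_{xx}+\nu u_{xxx},\qquad u|_{t=0}=u_0\in S+L^2,
\end{equation}
where $S(x)=-\operatorname{sgn}x$. We write $\|\cdot\|$ for the $L^2$ norm and call $\int(u-S)$ the \emph{mass} of $u$.

By \cite{BS}, \eqref{eq} has a stationary solution joining $1$ to $-1$, unique up to translation. We denote by $\phi=\phi_\nu$ the translate of zero mass. It satisfies
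\[
\nu\phi''+\phi'=\tfrac12(\phi^2-1)
\]
and approaches its limits exponentially. In the phase plane it leaves the saddle $\phi=1$ downwards. It ends at a node if $\nu\le1/4$ and at a focus otherwise. In the latter case the oscillations have envelope $e^{-x/(2\nu)}$.

If $\phi+v$ solves \eqref{eq}, or if $v$ solves the equation linearized at $\phi$, then
\begin{equation}\label{Q}
\frac d{dt}\|v\|^2=-2Q(v),\qquad Q(v)=\int\bigl(v_x^2+\tfrac12\phi'v^2\bigr).
\end{equation}
Since $\int\phi'<0$, the operator $-\partial_x^2+\frac12\phi'$ has a negative eigenvalue. Let $\mathcal N$ be the set of $\nu>0$ for which it has exactly one. Part (i) of the next lemma is essentially the observation of \cite{BBHY}.

\begin{lemma}\label{LN}
\textup{(i)} If $\nu\in\mathcal N$, then $Q(v)>0$ for all nonzero $v\in H^1$ with $\int\phi'v=0$.

\textup{(ii)} If $\nu\notin\mathcal N$, there are data arbitrarily close to $\phi$ whose $L^2$ distance to the set of translates of $\phi$ initially increases.

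\textup{(iii)} $\mathcal N$ is closed in $(0,\infty)$ and bounded above.
\end{lemma}

\begin{proof}
(i) Let $\vartheta_R(x)=\vartheta(x/R)$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. As $R\to\infty$, $Q(\vartheta_R)\to-1$ and the bilinear form $Q(\vartheta_R,v)$ tends to $0$. If $Q(v)<0$, then $Q$ is negative definite on a plane, which is excluded. If $Q(v)=0$, then $v$ is a constrained minimizer, so $-v''+\frac12\phi'v=\xi\phi'$. Testing with $\vartheta_R$ gives $\xi=0$. As $\phi'$ decays exponentially, a nonzero solution is asymptotic at $+\infty$ to a nonzero affine function and is not in $L^2$.

(ii) There is $v\in C_c^\infty$ with $\int\phi'v=0$ and $Q(v)<0$. For a small multiple of $v$, the unique and nondegenerate nearest translate to $\phi+v$ is $\phi$. By \eqref{Q} the squared distance has derivative $-2Q(v)>0$ at $t=0$.

(iii) Up to translation, the separatrix depends continuously on $\nu$ in $C^1_{\rm loc}$. So negativity of $Q$ on a plane of test functions is an open condition. Next, $\psi(\xi)=\phi(\sqrt\nu\,\xi)$ solves $\psi''+\nu^{-1/2}\psi'=\frac12(\psi^2-1)$. After translation it tends in $C^1_{\rm loc}$ to $1-3\operatorname{sech}^2(\xi/2)$ as $\nu\to\infty$. Hence $\psi'\le-c<0$ on a fixed interval. Two disjointly supported bumps in this interval make $Q=\nu^{-1/2}\int(v_\xi^2+\frac12\sqrt\nu\,\psi'v^2)\,d\xi$ negative definite for large $\nu$.
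\end{proof}

By (ii) and the contraction theorems of \cite{BBHY,CEKS}, $\mathcal N\supset(0,3.9]$. Thus $\nu_*=\max\mathcal N$ exists, $\nu_*\ge3.9$, and contraction is false for every $\nu>\nu_*$.

\section{Nonlinear superposition}

Fix any $\nu_1>0$ and let $\nu\ge\nu_1$. For a constant $C_0$ put $\Lambda=C_0\nu^{6/5}$ and
\[
\mathcal B_\nu=\Bigl\{g:\ \int e^{|x|/\Lambda}(g-S)^2\le\Lambda,\quad\int(g-S)=0\Bigr\}.
\]
Let $\mathcal A_\nu$ be the set of values at $t=0$ of those solutions of \eqref{eq} that exist and stay in $\mathcal B_\nu$ for all real $t$.

\begin{theorem}\label{T1}
There is $C_0$, depending only on $\nu_1$, such that the following holds for all $\nu\ge\nu_1$.

\textup{(a)} For every $u_0\in S+L^2$ we have $\limsup_{t\to\infty}\|u(t)\|_\infty\le C_0\nu^{1/5}$, and there is a shift $X(t)$ with $\dot X\to0$ such that
\[
\operatorname{dist}_{H^1}\bigl(u(\cdot+X(t),t),\,\mathcal A_\nu\bigr)\to0\qquad(t\to\infty).
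\]

\textup{(b)} If $e^{\beta_0|x|}(u_0-S)\in L^2$ for some $\beta_0>0$, one may take $X\equiv x_0=\frac12\int(u_0-S)$.

\textup{(c)} $\mathcal A_\nu$ contains $\phi_\nu$. It is compact and has finite box-counting dimension in the $H^1$ metric.
\end{theorem}

For $\nu>1/4$ the tail of $\phi_\nu$ forces $\Lambda>\nu$. So the exponent $6/5$ cannot be lowered below $1$.

\begin{theorem}\label{T2}
There is an open set $\mathcal G\supset\mathcal N$ such that $\mathcal A_\nu=\{\phi_\nu\}$ for $\nu\in\mathcal G$. In particular $\mathcal G$ contains an interval of values greater than $\nu_*$. For $\nu\in\mathcal G$ and every $u_0\in S+L^2$,
\[
\|u(\cdot+X(t),t)-\phi_\nu\|_{H^1}\to0 .
\]
If $e^{|x|/(6\nu)}(u_0-S)\in L^2$, this holds with $X\equiv x_0$ and at an exponential rate.
\end{theorem}

The explicit waves of \eqref{kdvb} used in \cite{Sam} are
\[
\frac{V_j}2+\frac{3\varepsilon^4}{50\lambda}\,(T_j^2-2T_j-1),\qquad T_j=\tanh\frac{\varepsilon^2(x-V_jt-s_j)}{10\lambda}.
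\]
At $t=0$ such a wave has the same mass as a step at $s_j-5\lambda/\varepsilon^2$. In the variables of \eqref{eq}, a sum of these waves approaches its limits at least as fast as $e^{-|x|/(5\nu)}$. We obtain:

\begin{corollary}
For every $n$, any sum of $n$ such waves evolves into one shock layer of height $6n\varepsilon^4/(25\lambda)$ and width at most $Cn^{1/5}\lambda/\varepsilon^2$, located at
\[
x=t\sum V_j+\frac1n\sum s_j-\frac{5\lambda}{\varepsilon^2}.
\]
If $6n/25\in\mathcal G$, the solution converges exponentially to the travelling wave.
\end{corollary}

\section{Transformation of the initial profile into a single layer}

This section proves Theorem~\ref{T1}. Constants $c,C$ depend only on $\nu_1$, constants $C_\nu$ also on $\nu$, and constants $C_1$ also on $u_0$. Fix a smooth odd function $\Theta$ with $\Theta=S$ for $|x|\ge1$ and $\Theta'<0$ on $(-1,1)$. Put $\Theta_\ell(x)=\Theta(x/\ell)$ and $s=\Theta_{1/4}$.

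We use the following standard facts. The semigroup generated by $\partial_x^2+\nu\partial_x^3$ obeys the heat-semigroup bounds between the spaces $H^k$, and $\|u-s\|$ grows at most exponentially. So \eqref{eq} has a unique global solution, depending continuously on $u_0$ and $\nu$, and $\|u(t+1)-s\|_{H^k}$ is bounded in terms of $\|u(t)-s\|$. Moving the time origin, we assume $u_0-s\in H^k$ for all $k$. For a weight $a$,
\begin{equation}\label{wt}
2\int aq\,(q_{xx}+\nu q_{xxx})=\int(a''-\nu a''')q^2-\int(2a-3\nu a')q_x^2 .
\end{equation}
Applied with truncated weights, this identity shows that the perturbations considered below keep finite Sobolev norms with weight $\cosh\eta x$ when $3\nu\eta\le1$. This justifies our integrations by parts. We also use Hardy's inequality, for $q$ vanishing at $\pm\infty$:
\begin{equation}\label{hardy}
\int q^2\cosh\eta x\le 8\eta^{-2}\int q_x^2\cosh\eta x .
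\end{equation}

\subsection{A bound for the amplitude}

There is no maximum principle for \eqref{eq}. In its place we use a higher KdV integral \cite{MGK}, adapted to the step:
\[
\mathcal E=\int\Bigl[(u^2-1)^2-6\nu(u^2-1)u_{xx}+\tfrac{36}5\nu^2u_{xx}^2\Bigr].
\]
Its variational derivative is $4u^3-4u-12\nu u_x^2-24\nu uu_{xx}+\frac{72}5\nu^2u_{xxxx}$. Pairing it with $-uu_x+\nu u_{xxx}$ gives
\[
-\tfrac{16}{15}+(12+12-24)\,\nu\!\int uu_x^3+(24+12-36)\,\nu^2\!\int u_xu_{xx}^2=-\tfrac{16}{15}.
\]
Adding the pairing with $u_{xx}$, and writing $\mathcal D=\|u_x\|^2+\nu^2\|u_{xxx}\|^2$, we get
\begin{equation}\label{E}
\begin{split}
\dot{\mathcal E}&=-\tfrac{16}{15}+4\|u_x\|^2-12\|uu_x-\nu u_{xxx}\|^2-\tfrac{12}5\nu^2\|u_{xxx}\|^2\\
&\le5\|u_x\|^2-\mathcal D .
\end{split}
\end{equation}

\begin{lemma}\label{LE}
Let $q=u-\Theta_\ell(\cdot-X)$, $\mathcal P=\int(q^4+\nu^2q_{xx}^2)$ and $\mathcal R=\|q\|^2+\ell+\nu^2\ell^{-3}$. Then
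\[
c\mathcal P-C\mathcal R\le\mathcal E\le C\mathcal P+C\mathcal R,\qquad\|q\|_\infty^7\le C\mathcal P^2/\nu .
\]
\end{lemma}

\begin{proof}
Along the heat flow $q_t=q_{xx}$, the integral $\int(q^4-6\mu q^2q_{xx}+6\mu^2q_{xx}^2)$ has derivative $-12\|qq_x-\mu q_{xxx}\|^2$ and tends to zero. It is therefore nonnegative for every $\mu$. Taking $\mu=\frac{11}{10}\nu$ and multiplying by $\frac{10}{11}$, we find
\[
\int\bigl(q^4-6\nu q^2q_{xx}+\tfrac{36}5\nu^2q_{xx}^2\bigr)\ge\tfrac1{11}\mathcal P .
\]
The functional $\mathcal E$ is the same quadratic form evaluated at $(u^2-1,\nu u_{xx})$. This pair differs from $(q^2,\nu q_{xx})$ by $O(\mathcal R^{1/2})$ in $L^2$, which gives the first claim. The second is the Gagliardo--Nirenberg inequality $\|q\|_\infty^7\le C\|q\|_{L^4}^6\|q_{xx}\|$.
\end{proof}

\begin{lemma}\label{LA}
The function $\rho(t)=\min_X\|u(t)-s(\cdot-X)\|^2$ satisfies $\dot\rho\le C_\nu$. If $\rho\le R$ on $[0,T)$ with $R\ge1$, then $\|u\|_\infty\le C_1R^{3/7}$ on $[0,T)$.
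\end{lemma}

\begin{proof}
The function $\rho$ is locally Lipschitz. We estimate its derivative by freezing a minimizing shift, as in \cite{Goo}. Translate so that this shift is $0$ and let $q=u-s$. Then $\int s'q=0$, so $q$ vanishes somewhere in $[-\frac14,\frac14]$, and $q^2\le\frac12\|q_x\|^2$ on that interval. Hence
\[
\dot\rho\le-\int s'q^2-2\|q_x\|^2+2\int q\,(s''+\nu s'''-ss')\le C_\nu-\tfrac14\|u_x\|^2 .
\]
By \eqref{E}, $\mathcal J=\mathcal E+20\rho$ satisfies $\dot{\mathcal J}\le C_\nu-\mathcal D$. Since $\int q^4\le R^{3/2}\|q_x\|$ and $\|q_{xx}\|^2\le\|q_x\|\|q_{xxx}\|$, Lemma~\ref{LE} gives $\mathcal J\le C_\nu R^{3/2}(1+\mathcal D)$. So $\mathcal J$ decreases whenever it exceeds $C_\nu R^{3/2}$, and $\mathcal J\le C_1R^{3/2}$. Lemma~\ref{LE} completes the proof.
\end{proof}

\subsection{The reference profile}

Two constants are fixed in Lemma~\ref{LM} below: a large $K$ and then a small $c_0$.

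Let $u^\pm=\mp1+z^\pm$ be solutions of \eqref{eq} with the limits $\mp1$ at both ends. Their initial data $z^\pm(0)$ are smooth cut-offs of $u_0\pm1$, chosen so that $u^\pm(0)=u_0$ for $\pm x\ge L$. For large $L$ these data are as small as we wish in $H^3$. The usual energy estimates
\begin{gather*}
\frac d{dt}\|z\|_{H^3}^2+2\|z_x\|_{H^3}^2\le C\|z\|_{H^3}\|z_x\|_{H^3}^2,\\
\frac d{dt}\|z_x\|_{H^2}^2\le C\|z\|_{H^3}\|z_x\|_{H^2}^2
\end{gather*}
show that $\|z\|_{H^3}$ stays small, and that $\|z_x\|_{H^2}^2$ is integrable in time and tends to zero. So we may fix $L$ such that $\|z^\pm\|_{H^3}\le1$ and
\begin{equation}\label{z}
\begin{gathered}
\sigma(t):=(1+\nu)\bigl(\|z^-\|_{C^2}+\|z^+\|_{C^2}\bigr)\le c_0,\qquad\sigma\to0,\\
\delta(t):=\|z_x^-\|_\infty+\|z_x^+\|_\infty\in L^2(0,\infty),\qquad\delta\to0 .
\end{gathered}
\end{equation}

Moreover,
\begin{equation}\label{flush}
\int_{\pm x\ge-t/4}(z^\pm)^2\,dx\to0 .
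\end{equation}
Indeed, let $k(x)=1+\tanh\mu x$ with $\mu$ small. By \eqref{wt}, the derivative of $\int k(x+\frac t2-\frac T4)(z^+)^2\,dx$ is
\[
\int\bigl[(-\tfrac12+\tfrac23z^+)k'+k''-\nu k'''\bigr](z^+)^2-\int(2k-3\nu k')(z^+_x)^2\le0 .
\]
Compare the times $T$ and $0$ and let $T\to\infty$. The case of $z^-$ is the mirror image.

Given $\gamma>0$ with $(1+\nu)\gamma\le c_0$, put
\begin{gather*}
\eta=\gamma/K,\qquad\ell=K^3/\gamma,\qquad y=x-X(t),\qquad\chi=\tfrac12\bigl(1+\Theta_\ell(y)\bigr),\\
\tau=\chi u^-+(1-\chi)u^+,\qquad v=u-\tau,\qquad D=u^--u^+ .
\end{gather*}
Write $N^\pm=\frac12(u^\pm)^2-u^\pm_x-\nu u^\pm_{xx}$ for the fluxes. Define $X$ by
\[
\int\chi'\,(N^--N^+-\dot XD)\,dx=0,\qquad\int v(x,0)\,dx=0 .
\]
The first condition is an ordinary differential equation, and it gives $|\dot X|\le C\sigma$.

For the second, note that $v(\cdot,0)$ has compact support. Its integral is $O(C_1\ell)$ when $X(0)=0$ and has derivative $\int\chi'D\le-1$ with respect to $X(0)$. So $X(0)$ is uniquely determined and $|X(0)|\le C_1\ell$.

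Let $w=\int_{-\infty}^yv$ and $b=\tau-\dot X$. In the variables $(y,t)$, direct substitution gives
\begin{equation}\label{w}
w_t+bv+\tfrac12v^2=v_y+\nu v_{yy}+f,
\end{equation}
where
\[
f=\tfrac12\chi(1-\chi)D^2+\chi'D+\nu(\chi''D+2\chi'D_y)-\int_{-\infty}^y\chi'(N^--N^+-\dot XD).
\]
The function $f$ vanishes for $|y|\ge\ell$. Hence $\int v=0$ for all $t$, and $w$ decays at both ends. With constants independent of $K$,
\begin{equation}\label{bf}
\begin{aligned}
b&=\Theta_\ell+O(c_0),& b_y&=\Theta_\ell'+O(c_0\ell^{-1}+\delta),\\
f&=\tfrac12(1-\Theta_\ell^2)+O(c_0),\qquad& f_y&=O(\ell^{-1}+\delta).
\end{aligned}
\end{equation}

\subsection{The main inequality}

The key is to weight the energy by $e^{-\gamma w}$, which produces a negative quartic term. This is a quantitative form of the way a div--curl identity is used in \cite{DOW} to recover a comparison principle for the antiderivative from a single entropy. Let $a=\cosh\eta y$, $A=ae^{-\gamma w}$ and
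\[
I_1=\int Av^2,\qquad I_2=\gamma^2\int aw^2,\qquad I_3=\int v^2 .
\]

\begin{lemma}\label{LM}
There are absolute constants $K,c_0,\kappa>0$ such that, whenever
\begin{equation}\label{small}
(1+\nu)\,\gamma\,(1+\|u(t)\|_\infty)\le c_0,
\end{equation}
the functional $\mathcal L=8KI_1+I_2+\kappa I_3+\gamma^{-1}$ satisfies
\begin{equation}\label{main}
\dot{\mathcal L}+c\int(\gamma Av^4+v_y^2)\le(C\delta-c\gamma)\,\mathcal L+C .
\end{equation}
\end{lemma}

\begin{proof}
Until $K$ is fixed, $C$ does not depend on it and $C_K$ may.

\emph{The term $I_1$.} Put $\alpha=a'/a$ and $p=A_y/A=\alpha-\gamma v$. Use \eqref{w} for $A_t=-\gamma Aw_t$ and its $y$-derivative for $v_t$. Use also
\begin{gather*}
2\int Avv_{yyy}=\int A\bigl[3pv_y^2+2(p^2+\alpha'-\gamma v_y)vv_y\bigr],\\
-\int Av^2v_{yy}=\int A\bigl[pv^2v_y+2vv_y^2\bigr].
\end{gather*}
The result is
\[
\dot I_1=\int A\Bigl[(\alpha b-b_y-\gamma f)v^2+\tfrac23\alpha v^3-\tfrac\gamma6v^4+2f_yv-2v_y^2+\Xi\Bigr],
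\]
with
\[
\Xi=3\nu pv_y^2+\bigl[-\gamma v-2p+\nu(\gamma pv+2p^2+2\alpha')\bigr]vv_y .
\]
The quartic coefficient is $\frac\gamma2-\frac{2\gamma}3$: the first part comes from $A_t$ and the second from the flux $\frac23A_yv^3$.

We have $|p|\le\gamma(1+|v|)$, and $\nu|p|\le3c_0$ by \eqref{small}. Therefore
\[
|\Xi|\le v_y^2+C\gamma^2(v^2+v^4).
\]

By \eqref{bf},
\[
\alpha b-b_y-\gamma f\le-\eta\Bigl[|\Theta_\ell|\tanh\eta|y|+\tfrac K2(1-\Theta_\ell^2)\Bigr]+C\eta(K^{-2}+Kc_0)+C\delta .
\]
For large $K$ the bracket is at least $4/5$. Where $|\Theta_\ell|\le0.9$ this is due to its second term. Elsewhere $\eta|y|\ge cK^2$ and the first term suffices.

The cubic term satisfies $\frac23|\alpha v^3|\le\frac\eta4v^2+\frac49\eta v^4$, and $\frac49\eta\le\frac\gamma{24}$ for $K\ge11$. The forcing satisfies
\[
2|f_yv|\le\bigl(\tfrac\eta8+C\delta\bigr)v^2+C\bigl(\eta K^{-4}+\delta\bigr)\mathbf 1_{|y|\le\ell}.
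\]
Applying \eqref{hardy} to $e^{-\gamma w/2}-1$ gives
\[
\int_{|y|\le\ell}A\le2\int_{|y|\le\ell}a+2\int a\,(e^{-\gamma w/2}-1)^2\le C_K\gamma^{-1}+4K^2I_1 .
\]
Now fix $K$ large and then take $c_0$ small. Collecting the terms,
\begin{equation}\label{I1}
\dot I_1\le-\frac\eta4I_1-\frac\gamma{12}\int Av^4+C\delta(I_1+\gamma^{-1})+C .
\end{equation}

\emph{The term $I_2$.} By \eqref{w} and \eqref{wt},
\[
\dot I_2=\gamma^2\int\Bigl[\bigl((ab)_y+a''-\nu a'''\bigr)w^2-(2a-3\nu a')v^2-awv^2+2afw\Bigr].
\]
With $r=y/\ell$,
\[
(a\Theta_\ell)'=a\,\ell^{-1}\bigl[K^2\Theta(r)\tanh K^2r+\Theta'(r)\bigr]\le-c\gamma a,
\]
because the bracket is continuous, strictly negative and tends to $-K^2$. After decreasing $c_0$, the coefficient of $w^2$ is at most $(C\delta-c\gamma)a$.

For the cubic term use $-\gamma w\le e^{-\gamma w}-1$, which gives
\[
-\gamma^2\int awv^2\le\gamma I_1-\gamma\int av^2\le\gamma(I_1-I_3).
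\]
The forcing is absorbed by Young's inequality, since $\gamma\int af^2\le C$. Hence
\begin{equation}\label{I2}
\dot I_2\le(C\delta-c\gamma)I_2+\gamma(I_1-I_3)+C .
\end{equation}

\emph{The term $I_3$.} We have
\[
\dot I_3=\int(-b_yv^2+2f_yv-2v_y^2)\le C(\gamma+\delta)(I_3+\gamma^{-1})-2\|v_y\|^2 .
\]
Multiply this by a small $\kappa$, and add \eqref{I2} and $8K$ times \eqref{I1}. This yields \eqref{main}.
\end{proof}

Since $\gamma^2\|w\|_\infty^2\le\gamma\sqrt{I_2I_3}$, we also have
\begin{equation}\label{Aa}
\mathcal L\le C/\gamma\quad\Longrightarrow\quad\gamma\|w\|_\infty\le C\ \text{ and }\ A\ge ca .
\end{equation}

\subsection{Formation of the layer}\mbox{}

\emph{Step 1: the solution is bounded.} Take $\gamma$ small and let $[0,T)$ be the maximal interval on which \eqref{small} holds. Below, $C_1$ does not depend on $\gamma$. The function $v(\cdot,0)$ is bounded and supported in $|y|\le C_1\ell$, so $\mathcal L(0)<C_1/\gamma$.

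Enlarge $C_1$ if necessary. Whenever $\mathcal L\ge C_1/\gamma$, inequality \eqref{main} gives
\[
\frac d{dt}\log\mathcal L\le-\tfrac12c\gamma+C\gamma^{-1}\delta^2 .
\]
Since $\delta\in L^2$, every subinterval of $[0,T)$ on which $\mathcal L>C_1/\gamma$ has length $O(\gamma^{-2})$. At all other times
\[
\rho\le2\|v\|^2+2\|\tau-s(\cdot-X)\|^2=O(\gamma^{-1}).
\]
By Lemma~\ref{LA}, $\rho\le C_1\gamma^{-2}$ on all of $[0,T)$, and then $\|u\|_\infty\le C_1\gamma^{-6/7}$. For small $\gamma$ this keeps the left side of \eqref{small} below $c_0/2$. Hence $T=\infty$ and $u$ is bounded.

\emph{Step 2: the bound forgets the data.} Let $M=1+\limsup\|u(t)\|_\infty$, and repeat the construction with
\[
\gamma=\frac{c_0}{2(1+\nu)M}.
\]
For large $t$, \eqref{small} holds and $C\delta\le c\gamma/2$. So eventually $\mathcal L\le C/\gamma$, and \eqref{Aa} applies.

Use Lemma~\ref{LE} with $q=u-\Theta_\ell(\cdot-X)=v+\zeta$, where $\zeta=\chi z^-+(1-\chi)z^+$ is bounded in $H^1$. Then $\mathcal R\le C/\gamma$. Also $\gamma\nu^2\|u_{xx}\|^2\le\gamma\nu\mathcal D\le\mathcal D$. Hence $\gamma\mathcal E\le C(1+\gamma\int v^4+\mathcal D)$, and \eqref{E} gives
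\[
\dot{\mathcal E}+c\gamma\mathcal E\le C\Bigl(1+\|v_y\|^2+\gamma\int v^4\Bigr).
\]
Adding a large multiple of \eqref{main} absorbs the last two terms. So eventually $\mathcal E\le C/\gamma$ and $\mathcal P\le C/\gamma$. By Lemma~\ref{LE},
\[
M^7\le C+C\nu^{-1}\gamma^{-2}\le C\nu M^2 .
\]
Thus $M\le C\nu^{1/5}$ and $\gamma^{-1}\le C\nu^{6/5}$.

\emph{Step 3: limit profiles.} For large $t$ we have $\int v^2\cosh\eta y\le C/\gamma$ and $\int v=0$, and $q$ is bounded in $H^2$. Since $\dot X\to0$, \eqref{flush} gives $\|\zeta\|\to0$. So every sequence $u(\cdot+X(t_n),t_n)$ with $t_n\to\infty$ has a subsequence converging in $H^1$. The limit lies in $\mathcal B_\nu$ if $C_0$ is large.

For each fixed $t$, $X(t_n+t)-X(t_n)\to0$. By a diagonal argument and continuous dependence, a subsequence of $u(\cdot+X(t_n),t_n+t)$ converges for all real $t$ to a solution that stays in $\mathcal B_\nu$. This proves (a).

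For (b), repeat the construction with $z^\pm=0$ and with $\gamma$ so small that $\mathcal L(0)<\infty$ and \eqref{small} holds for all $t$. Then $X\equiv x_0$ and $\mathcal L$ is bounded. So $u(\cdot+x_0,t)-S$ is bounded in an exponentially weighted $L^2$ space and has integral zero. By (a), the limit points of $u(\cdot+x_0,t)$ are translates of elements of $\mathcal A_\nu$. Their mass is zero, so the translation is trivial.

\subsection{The set of limit profiles}

By invariance and smoothing, $\mathcal A_\nu-s$ is bounded in every $H^k$. Interpolation with the weighted bound shows that its elements decay exponentially and uniformly. The diagonal argument of Step 3 then shows that
\begin{equation}\label{comp}
\{(\nu,g):\ \nu\in[\nu_1,\nu_2],\ g\in\mathcal A_\nu\}\quad\text{is compact in the $H^1$ metric.}
\end{equation}
Part (b) with $u_0=\phi_\nu$ gives $\phi_\nu\in\mathcal A_\nu$.

If $U_1,U_2$ are localized solutions of equal mass, then $w=\int_{-\infty}^x(U_1-U_2)$ solves
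\begin{equation}\label{lin}
w_t+bw_x=w_{xx}+\nu w_{xxx},
\end{equation}
now with $b=\frac12(U_1+U_2)$. Fix $0<\beta\le\min(\frac18,\frac1{3\nu},\frac1\Lambda)$, and let $\|w\|_\beta^2=\int w^2\cosh\beta x$. By \eqref{hardy} this norm is bounded for pairs of solutions in $\mathcal A_\nu$.

Suppose that $b$ is bounded and $(b-S)^2\le\beta/8$ for $|x|\ge L$, where $L\ge1/\beta$. This is true on $\mathcal A_\nu$ for some $L$. Write $b=s+(b-s)$, and use \eqref{wt} and
\[
2|(b-s)ww_x|\le\tfrac12w_x^2+2(b-s)^2w^2 .
\]
For $|x|\ge L$ the coefficient of $w^2\cosh\beta x$ is at most $-\frac34\beta+\frac16\beta+\frac14\beta$. Therefore
\begin{equation}\label{far}
\frac d{dt}\|w\|_\beta^2+\frac12\|w_x\|_\beta^2+\frac\beta3\|w\|_\beta^2\le C'\int_{-L}^Lw^2,
\end{equation}
where $C'$ depends only on $\beta$, $L$ and $\sup|b|$.

The dimension bound follows by the covering argument of Ladyzhenskaya \cite{Lad}. By Rellich's theorem, the right side of \eqref{far} is at most
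\[
\tfrac\beta6\bigl(\|w\|_\beta^2+\|w_x\|_\beta^2\bigr)+\sum_j\Bigl(\int w\psi_j\Bigr)^2
\]
for finitely many $\psi_j\in C_c^\infty$. On $[0,T]$ each $\int w\psi_j$ is Lipschitz in $t$ with constant $O(\|w(0)\|_\beta)$, by \eqref{lin} and \eqref{far}. Take $T$ large, integrate \eqref{far}, and replace the time integrals by fine Riemann sums. This gives
\[
\|w(T)\|_\beta\le\tfrac14\|w(0)\|_\beta+|\Pi U_1-\Pi U_2|,
\]
where $\Pi$ is a map from $\mathcal A_\nu$ to a Euclidean space, Lipschitz for the metric $\|w(0)\|_\beta$.

So the time-$T$ image of any subset of diameter $d$ splits into a fixed number of subsets of diameter at most $d/2$. The time-$T$ map sends $\mathcal A_\nu$ onto itself, so iteration gives a finite dimension in this metric. By interpolation, the $H^1$ distance is $O(\|w(0)\|_\beta^{1/2})$. This proves (c) and completes the proof of Theorem~\ref{T1}.\qed

\section{Reorganization of the layer into the invariant wave}

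We prove Theorem~\ref{T2}. Fix $\nu_0\in\mathcal N$, take $\nu_1<\nu_0$, and write $\phi=\phi_{\nu_0}$. Fix $\beta$ admissible for all $\nu$ near $\nu_0$.

\begin{lemma}\label{LL}
We have $\mathcal A_{\nu_0}=\{\phi\}$. Moreover, if $w$ solves \eqref{lin} with $\nu=\nu_0$ and $b=\phi$ for $t\le0$, and $\|w\|_\beta$ is bounded, then $w=0$.
\end{lemma}

\begin{proof}
Let $U$ be a solution in $\mathcal A_{\nu_0}$, and put $d(t)=\min_X\|U(\cdot+X,t)-\phi\|^2$. Let $v(t)$ be a minimizing difference. Then $\int\phi'v=0$, and $\dot d\le-2Q(v)\le0$ by \eqref{Q} and Lemma~\ref{LN}(i).

The functions $v(t)$ form a precompact set in $H^1$. If $d(t_0)>0$, then $d\ge d(t_0)$ for $t\le t_0$. By compactness and Lemma~\ref{LN}(i), $Q(v)$ is then bounded below by a positive number for these $t$. So $d\to\infty$ as $t\to-\infty$, which is impossible. Thus $U(t)$ is a translate of $\phi$, and zero mass gives $U=\phi$.

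In the linear case, smoothing and the weighted bound make $w_x(t)$ precompact in $H^1$. Both $w_x$ and $\phi'$ solve the linearized equation. The same argument, with $d=\min_\xi\|w_x-\xi\phi'\|^2$, shows that $w_x$ is a multiple of $\phi'$. Since $w\in L^2$, we get $w=0$.
\end{proof}

\begin{lemma}\label{LS}
There are $T,\omega>0$ with the following property. If $|\nu-\nu_0|\le\omega$ and $w$ solves \eqref{lin} on $[t-T,t]$ with $\sup|b-\phi|\le\omega$, then
\[
\|w(t)\|_\beta\le\tfrac12\sup_{[t-T,\,t]}\|w\|_\beta .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\nu_n\to\nu_0$, coefficients $b_n\to\phi$ uniformly, and solutions $w_n$ on $[-n,0]$ with $\|w_n\|_\beta\le1$ and $\|w_n(0)\|_\beta>\frac12$. Inequality \eqref{far} holds for them with the same $L$ and $C'$.

Locally in time, $w_n$ is thus bounded in $L^2_tH^1_x$ and $\partial_tw_n$ in $L^2_tH^{-2}_x$. A subsequence converges in $L^2_{\rm loc}$ to a solution of the kind considered in Lemma~\ref{LL}, that is, to $0$. For any fixed $T$, \eqref{far} gives
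\[
\|w_n(0)\|_\beta^2\le e^{-\beta T/3}+C'\int_{-T}^0\int_{-L}^Lw_n^2 .
\]
For large $T$, and then large $n$, the right side is less than $\frac14$. This is a contradiction.
\end{proof}

By \eqref{comp} and Lemma~\ref{LL}, there is a neighbourhood of $\nu_0$, contained in $|\nu-\nu_0|\le\omega$, in which every $g\in\mathcal A_\nu$ satisfies $\|g-\phi\|_\infty\le\omega/2$. Apply Lemma~\ref{LS} to two solutions in $\mathcal A_\nu$. We get
\[
\sup_t\|w\|_\beta\le\tfrac12\sup_t\|w\|_\beta<\infty,
\]
so the two solutions coincide, and $\mathcal A_\nu=\{\phi_\nu\}$. Let $\mathcal G$ be the union of these neighbourhoods. It contains a neighbourhood of $\nu_*$, because $\nu_*\in\mathcal N$. Convergence follows from Theorem~\ref{T1}(a).

Finally, let $e^{|x|/(6\nu)}(u_0-S)\in L^2$. Then $w=\int_{-\infty}^x(u(\cdot+x_0,t)-\phi_\nu)$ has finite norm $\|w\|_\beta$. By Theorem~\ref{T1}(b), Lemma~\ref{LS} applies to it for all large $t$. So $\|w\|_\beta$ decays exponentially. Interpolation with the uniform $H^k$ bounds gives exponential convergence in $H^1$.\qed

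\section{Inference and a remaining question}

However strong the dispersion and however many shock waves are added, the solution ends as one shock layer. Its height and velocity are determined by the limit levels. For localized data its position is determined by the mass. Its width and amplitude obey bounds that do not depend on the initial profile. Theorem~\ref{T2} shows that the loss of $L^2$ contraction is not a loss of global stability.

The argument falls short of the full expectation of \cite{Sam} in one respect: the equality $\mathcal A_\nu=\{\phi_\nu\}$ is proved only for $\nu\in\mathcal G$. The margin by which $\mathcal G$ exceeds $\nu_*$ comes from compactness and is not explicit. For other $\nu$, Theorem~\ref{T1} reduces global stability to a single question: can \eqref{eq} have a nonstationary solution that stays in $\mathcal B_\nu$ for all real times?

\end{document}
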